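\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Nonlinear superposition of D'Alembert waves with arbitrary profiles:\\ Nizhnik-Novikov-Veselov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear D'Alembert waves have arbitrary shapes and can be superposed. Jia and Lou recovered the first property in the Nizhnik-Novikov-Veselov (NNV) equation, but obtained interaction solutions only for special shapes such as soliton molecules. We establish the second property for arbitrary rapidly decaying profiles on a suitable constant background. In the hyperbolic NNV equation, a D'Alembert wave crosses any number of oblique Korteweg-de Vries (KdV) waves made of solitons and band-limited radiation. In the elliptic NNV equation, any number of arbitrary plane waves can be superposed. In particular, its three families of D'Alembert waves give a nonlinear D'Alembert formula with three arbitrary functions. The solutions are proved to be smooth in all of space-time. Each wave keeps its spectrum, and its reflection coefficient gains an explicit phase built from the transmission coefficients of the other waves.
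\end{abstract}

\maketitle

The D'Alembert solution
\begin{equation}
u=f(x-ct)+g(x+ct)
\end{equation}
of the equation $u_{tt}=c^2u_{xx}$ expresses two facts. A travelling wave may have any shape, and waves of any shape pass through one another. In the KdV equation the first fact already fails, because the speed of a solitary wave fixes its shape. Jia and Lou \cite{JL} showed that it holds again for the NNV equation \cite{Nizhnik,VN}
\begin{equation}
u_t+cu_x+du_y+au_{xxx}+bu_{yyy}+3a(uv)_x+3b(uw)_y=0,\quad u_x=v_y,\quad u_y=w_x, \label{NNV}
\end{equation}
in which $u$ may be any function of $x-\sqrt[3]{a/b}\,y-(c-d\sqrt[3]{a/b})t$. They also let solitons interact with special waves of this kind, namely $n$-soliton molecules and a soliton-solitoff molecule. Can a D'Alembert wave of \emph{arbitrary} shape cross other waves, themselves containing arbitrary functions, without producing a singularity? If so, what shape does it have afterwards?

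This letter answers both questions for Schwartz profiles on a constant background.

D'Alembert waves have since been found in related models \cite{RL,WFFM}, with interactions taken from multiple soliton solutions. For the NNV equation, the Moutard transformation \cite{AN} and the $\bar\partial$-dressing method \cite{ZM,BDT} give solitons and solutions with functional parameters. These come from kernels of finite rank, which cannot describe a plane wave with nonzero reflection coefficient. Dubrovsky and Topovsky \cite{DT} found exact linear superpositions of line solitons, and of singular periodic waves, in perpendicular directions. The inverse scattering theory of Grinevich, Manakov and Novikov \cite{GM,GN} treats potentials that decay to a constant in every direction. For the Kadomtsev-Petviashvili equations, Boiti, Pempinelli, Pogrebkov and Prinari \cite{BPPP} studied solitons on a decaying background and decaying perturbations of one plane wave. We know of no earlier regularity theorem or collision law for several plane waves of general shape in general directions. Our framework is the dressing method of \cite{ZM,GM}. The main work is to prove that the dressing problem is solvable at every point of space-time. For this we combine the similarity principle of Bers and Vekua \cite{Vekua}, which underlies \cite{GN}, with a count of zeros of the kind used for real finite-gap solutions \cite{DN}.

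Let $ab\ne0$. A Galilean transformation and a scaling reduce \eqref{NNV} to $a=b=1$, $c=d=0$, which we assume from now on. There are two real forms. In the \emph{hyperbolic} form, the one used in \cite{JL}, all variables are real and we put $\ve=1$. In the \emph{elliptic} form $y=\bar x$, $u$ is real, $w=\bar v$, and we put $\ve=i$.

A direction is described by a number $\alpha$, with $\alpha\in\mathbb R\setminus\{0\}$ in the hyperbolic form and $|\alpha|=1$ in the elliptic form. The quantities
\begin{equation}
s=\frac{\alpha x-y/\alpha}{\ve},\qquad r=\alpha x+\frac y\alpha,\qquad \gamma=\frac{\alpha^3-\alpha^{-3}}{\ve^3}
\end{equation}
are real. For a constant $m>0$, the plane wave
\begin{equation}
u=-m^2+\ve^2V(s,t),\qquad v=-\ve^2\alpha^2V,\qquad w=-\ve^2\alpha^{-2}V \label{plane}
\end{equation}
solves \eqref{NNV} exactly when
\begin{equation}
V_t+\gamma\left(V_{sss}-6VV_s+3\ve^2m^2V_s\right)=0. \label{KdV}
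\end{equation}
The D'Alembert waves are those with $\gamma=0$, that is, $\alpha^6=1$. There is one such direction in the hyperbolic form, and there are three in the elliptic form.

We describe a real Schwartz profile $V$ by the scattering data of $-f''+Vf=k^2f$. The Jost solutions $f_\pm\sim\e^{\pm iks}$, $s\to\pm\infty$, satisfy
\[
T(k)f_-(k)=f_+(-k)+R(k)f_+(k).
\]
We use the following classical facts \cite{DeT,Mar}.

(i) $R$ is a Schwartz function, $R(-k)=\overline{R(k)}$, and $|R|^2+|T|^2=1$. The function $T$ is meromorphic for $\im k>0$, smooth up to the real axis, and tends to $1$ at infinity. It satisfies $T(-\bar k)=\overline{T(k)}$. Its only possible zero is a simple one at $k=0$, and in that case $R(0)=-1$.

(ii) $T$ has finitely many poles $i\kappa_n$, all simple. Near $k=-i\kappa_n$,
\[
T(-k)f_-(-k)=\frac{\beta_nf_+(i\kappa_n)}{ik-\kappa_n}+O(1),\qquad \beta_n>0 .
\]

(iii) The data $(R,\kappa_n,\beta_n)$ determine $V$. Replace the $\beta_n$ by any positive numbers, and $R$ by any Schwartz function with the same modulus, conjugation symmetry and value at $0$. The new data belong to a real Schwartz profile with the same $T$. (This is the Faddeev-Marchenko characterization. The rapid decay follows from the two Marchenko equations, since both reflection coefficients are Schwartz functions.)

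We say that the data are \emph{multiplied by} $\Theta$ when $R\to R\Theta$ and $\beta_n\to\beta_n\Theta(i\kappa_n)$. For example, the flow \eqref{KdV} multiplies them by $\exp[2ik\gamma(4k^2-3\ve^2m^2)t]$.

Now take $N$ profiles $V_j$ and directions $\alpha_j$ with distinct squares. For $j\neq l$ put
\begin{equation}
C_{jl}=\frac12\Big(\frac{\alpha_j}{\alpha_l}+\frac{\alpha_l}{\alpha_j}\Big),\qquad
\eta_{jl}S_{jl}=\frac1{2\ve}\Big(\frac{\alpha_j}{\alpha_l}-\frac{\alpha_l}{\alpha_j}\Big),\qquad S_{jl}>0,\quad \eta_{jl}=\pm1,
\end{equation}
so that $s_l=C_{jl}s_j-\eta_{jl}S_{jl}r_j$. Define
\begin{equation}
\Theta_{jl}(k)=\frac{T_l\big(-C_{jl}k+iS_{jl}\sqrt{m^2-\ve^2k^2}\,\big)}{T_l\big(C_{jl}k+iS_{jl}\sqrt{m^2-\ve^2k^2}\,\big)}. \label{Theta}
\end{equation}
Let $\hat\kappa_j$ be the largest $\kappa_{jn}$, or $0$ if there is none. In the hyperbolic form put $\theta_j=\operatorname{arsinh}(\hat\kappa_j/m)$ and $\theta_{jl}=\big|\ln|\alpha_j/\alpha_l|\big|$. In the elliptic form require $\hat\kappa_j<m$, put $\theta_j=\arcsin(\hat\kappa_j/m)$, and let $\theta_{jl}\in(0,\pi/2]$ be the angle between the two crests. We assume
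\begin{equation}
\theta_j+\theta_l<\theta_{jl},\qquad j\ne l. \label{sep}
\end{equation}
In the hyperbolic form we also assume that $R_2,\dots,R_N$ are supported in $(-m,m)$, and that
\begin{equation}
\text{either }\ \operatorname{supp}R_1\subset(-m,m)\quad\text{or}\quad m>m_0. \label{band}
\end{equation}
The number $m_0$ is fixed in the proof and depends only on the $\alpha_j$, $|R_j|$ and $\kappa_{jn}$. Thus \emph{every sufficiently large $m$ is allowed}, for arbitrary Schwartz profiles in the elliptic form, and for arbitrary Schwartz $V_1$ and compactly supported $R_2,\dots,R_N$ in the hyperbolic form.

\medskip\noindent\textbf{Theorem.} \emph{Under these assumptions, \eqref{NNV} has a solution of the given real form which is smooth for all $x,y,t$ and satisfies
\begin{equation}
(u+m^2,\ v,\ w)=\ve^2\sum_{j=1}^N\big(1,\ -\alpha_j^2,\ -\alpha_j^{-2}\big)\,V_j^{\operatorname{sgn}r_j}(s_j,t)+o(1) \label{asy}
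\end{equation}
as $|x|+|y|\to\infty$, uniformly in the direction and for bounded $t$. Here $V_j^\pm$ are Schwartz solutions of \eqref{KdV} with $\gamma=\gamma_j$, and $V_j^-(s,0)=V_j(s)$. The data of $V_j^+$ are those of $V_j^-$ multiplied by
\begin{equation}
\prod_{l\ne j}\Theta_{jl}(k)^{\eta_{jl}}. \label{law}
\end{equation}
If all $N$ waves are D'Alembert waves, the solution does not depend on $t$.}
\medskip

We call $V_j^-$ and $V_j^+$ the incoming and outgoing profiles. They occupy the two ends $r_j\to\mp\infty$ of the $j$th crest. Changing the sign of $\alpha_j$ exchanges the ends, so either one may be prescribed.

To construct the solution, introduce a spectral parameter $\lambda$ on the Riemann sphere and put
\begin{gather}
\psi_0=\exp\big[m(\lambda x+y/\lambda)-m^3(\lambda^3+\lambda^{-3})t\big],\qquad \sigma_j\lambda=\alpha_j^2/\lambda,\nonumber\\
p_j=ik_j=\frac{\ve m}2\Big(\frac\lambda{\alpha_j}-\frac{\alpha_j}\lambda\Big),\qquad
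\omega_j=\frac m2\Big(\frac\lambda{\alpha_j}+\frac{\alpha_j}\lambda\Big).
\end{gather}
Then $\omega_j^2=m^2-\ve^2k_j^2$ and $d\lambda/\lambda=dp_j/(\ve\omega_j)$. The map $\sigma_j$ reverses $k_j$ and fixes $\omega_j$, and
\begin{equation}
\psi_0(\sigma_j\lambda)/\psi_0(\lambda)=\exp\big\{-2ik_j\big[s_j+\gamma_j(4k_j^2-3\ve^2m^2)t\big]\big\}. \label{ratio}
\end{equation}
Put $\lambda^*=\bar\lambda$ in the hyperbolic form and $\lambda^*=1/\bar\lambda$ in the elliptic form, and write $F^*(\lambda)=\overline{F(\lambda^*)}$. The functions $\psi_0,p_j,\omega_j$ satisfy $F^*=F$. We call the fixed set of $*$ the real circle.

The set $\{|p_j|\le\hat\kappa_j\}$ on the real circle consists of two arcs, around $\alpha_j$ and $-\alpha_j$. Condition \eqref{sep} says that all $2N$ arcs are disjoint.

Let $\Sigma_j=\{\lambda:k_j(\lambda)\in\operatorname{supp}R_j\}$ and $\Sigma=\bigcup_j\Sigma_j$. In the elliptic form $\Sigma_j$ lies on the line $\alpha_j\mathbb R$. In the hyperbolic form it lies on the circle $|\lambda|=|\alpha_j|$, except that the part of $\Sigma_1$ with $|k_1|>m$ lies on the imaginary axis. In both forms different $\Sigma_j$ can meet only at $0$ and $\infty$, and $\Sigma_j$ misses the arcs of the other waves. The side $\pm$ of $\Sigma_j$ is the side where $\pm\im k_j>0$.

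We look for $\psi=\psi_0\mu$, meromorphic off $\Sigma$ with continuous one-sided boundary values, such that
\begin{align}
\psi_-(\lambda)&=\psi_+(\lambda)+R_j(-k_j)\,\psi_+(\sigma_j\lambda) &&\text{on }\Sigma_j, \label{jump}\\
\psi(\lambda)&=\frac{\beta_{jn}\,\psi(\sigma_j\lambda)}{p_j-\kappa_{jn}}+O(1) &&\text{near the two points where } p_j=\kappa_{jn}. \label{pole}
\end{align}
No other poles are allowed. We call $\mu$ a \emph{bounded solution} if it is bounded away from these poles. For the moment we use the data of the $V_j$ themselves. They will be adjusted at the end.

This problem is equivalent to a compact integral equation, as we show by the extension device of \cite{MM}. Let $R_j(k,t)$ and $\beta_{jn}(t)$ be the data evolved by \eqref{KdV}. Extend $R_j(-k,t)$ to the lower half-plane as a smooth, rapidly decaying function $\mathcal R_j$, supported close to $\operatorname{supp}R_j$, whose $\bar\partial$-derivative vanishes to infinite order on the real axis. This can be done smoothly in $t$. Let $\chi_{jn}$ be a cutoff function equal to $1$ near $-i\kappa_{jn}$, and put
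\[
B_j=\mathcal R_j(k_j)+\sum_n\frac{\chi_{jn}(k_j)\beta_{jn}(t)}{p_j-\kappa_{jn}}\quad(\im k_j<0),\qquad B_j=0\quad(\im k_j>0).
\]
Choose the supports so small that those belonging to different waves, together with their $\sigma_j$-images, meet only at $0$ and $\infty$. By \eqref{ratio}, $\mu$ is a bounded solution exactly when
\[
\nu=\mu-\sum_jB_j\e^{-2ik_js_j}\,\mu\circ\sigma_j
\]
is bounded and satisfies
\begin{equation}
\partial_{\bar\lambda}\nu=\sum_jF_j\,\nu\circ\sigma_j,\qquad F_j=-\e^{-2ik_js_j}\,\partial_{\bar\lambda}B_j . \label{dbar}
\end{equation}
Here the derivative of $B_j$ is taken away from its jump and poles. The function $F_j$ is smooth and vanishes to infinite order at $0$ and $\infty$. Equation \eqref{dbar} means that
\begin{equation}
\nu=\nu(\infty)+K\nu,\qquad K=\sum_jK_j,\qquad
K_j\nu(\lambda)=\frac1\pi\int\frac{F_j(\lambda')\,\nu(\sigma_j\lambda')}{\lambda-\lambda'}\,d^2\lambda'. \label{int}
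\end{equation}
The operator $K$ is compact on the continuous functions on the sphere, and it depends smoothly on $x,y,t$. By elliptic regularity $\nu$ is smooth in $\lambda$. Hence $\mu$ is smooth up to each side of $\Sigma$ and has complete asymptotic expansions
\begin{equation}
\mu\sim\mu(\infty)+\frac{\mu_1}\lambda+\frac{\mu_2}{\lambda^2}+\cdots,\qquad \mu\sim\mu(0)+h_1\lambda+\cdots. \label{exp}
\end{equation}
Their coefficients are moments of the right-hand side of \eqref{dbar}.

We also need a bilinear identity. Suppose that $\psi$ and $\psi'$ satisfy \eqref{jump} and \eqref{pole}, and that $\psi/\psi_0$ and $\psi'/\psi_0$ have asymptotic Laurent expansions at $0$ and $\infty$. Then
\begin{equation}
\psi(\lambda)\psi'(-\lambda)\ \text{ has the same constant term at $0$ and at $\infty$}. \label{bil}
\end{equation}
To see this, apply Cauchy's theorem to $\psi(\lambda)\psi'(-\lambda)\,d\lambda/\lambda$. The jump of the product across $\Sigma_j$ is $J(\lambda)-J(\sigma_j\lambda)$, where
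\[
J(\lambda)=R_j(k_j)\,\psi_+(\lambda)\,\psi'_+(-\sigma_j\lambda).
\]
On each branch of $\omega_j$, its integral against $dk_j/\omega_j$ vanishes by the symmetry $k_j\to-k_j$. The poles come in pairs $\lambda_0,\sigma_j\lambda_0$ with $p_j(\lambda_0)=\kappa_{jn}$. Their residues are $\pm\beta_{jn}\psi(\sigma_j\lambda_0)\psi'(-\lambda_0)/(\ve\omega_j)$ and cancel. Only $0$ and $\infty$ remain, which proves \eqref{bil}.

Global regularity rests on the following statement.

\medskip\noindent\textbf{Lemma.} \emph{For all $x,y,t$, a bounded solution with $\mu(\infty)=0$ vanishes identically. This remains true if all $R_j$ and $\beta_{jn}$ are multiplied by a common number in $[0,1]$.}
\medskip

By \eqref{bil}, $\mu(0)=0$ as well. The problem is invariant under $\mu\to\mu^*$. Passing to $\mu+\mu^*$ and $i(\mu-\mu^*)$, we may therefore assume $\mu^*=\mu$.

In the second alternative of \eqref{band}, let $\Gamma$ be the part of $\Sigma_1$ where $|k_1|\ge m/2$, and take $m_0$ so large that $R_2,\dots,R_N$ are supported in $(-m/2,m/2)$. In all other cases let $\Gamma$ be empty. We remove in turn the jump on $\Sigma\setminus\Gamma$, the poles, and the jump on $\Gamma$.

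On $\Sigma_j\setminus\Gamma$ we have $\sigma_j\lambda=\lambda^*$. So \eqref{jump} becomes the local condition
\[
\mu_-=\mu_++\rho\,\overline{\mu_+},\qquad |\rho|=|R_j|.
\]
Write it as $\mu_-=g\mu_+$, where $g=1+\rho\,\overline{\mu_+}/\mu_+$, and $g=1$ at the zeros of $\mu_+$. Then $g^*=g$ and
\begin{equation}
|g-1|\le|R_j|,\qquad |\arg g|\le\frac\pi2,\qquad |\ln g|\le-\ln(1-|R_j|). \label{g}
\end{equation}
By (i), the last bound is integrable in $k_j$. Let $W$ be the Cauchy integral over $\Sigma\setminus\Gamma$ with kernel
\[
\frac1{4\pi i}\,\frac{\lambda'+\lambda}{\lambda'-\lambda}\,\frac{d\lambda'}{\lambda'}
\]
and jump $W_--W_+=\ln g$. Replacing $W$ by $(W+W^*)/2$, we arrange that $W^*=W$. The function $\Phi=\mu\e^{-W}$ has equal boundary values almost everywhere on $\Sigma\setminus\Gamma$.

We check that $\Phi$ is holomorphic there. Use $k_j$ as a local coordinate, and let $\mathcal C$ and $\mathcal P$ be the Cauchy and Poisson integrals over a short interval. Up to a holomorphic factor,
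\[
\Phi=\big[\mu\exp(\mathcal C\ln|g|)\big]\exp(i\,\mathcal C\arg g).
\]
The last factor has argument $\pm\frac12\mathcal P\arg g$, of modulus at most $\pi/4$. It therefore belongs locally, on each side, to the Hardy class $H^q$ for every $q<2$ \cite{Garnett}. The exponential in the bracket has modulus $\exp(\pm\frac12\mathcal P\ln|g|)$ on the side $\pm$. It is locally bounded, except possibly on the side $-$ near $k_j=0$ when $R_j(0)=-1$. There $|g|\ge{\rm const}\cdot k_j^2$, so the exponential is $O(1/|k_j|)$. But \eqref{jump} gives $\mu_-=0$ at that point, so $\mu=O(|k_j|)$ on that side. Hence the bracket is always locally bounded. Thus $\Phi$ is locally in $H^1$ on both sides, and it continues holomorphically across the contour. Near the points $k_1=\pm m/2$, where $\Gamma$ begins, $|\arg g|$ stays below a constant smaller than $\pi/2$. There the same argument gives $\Phi\in H^2$ locally.

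In the elliptic form the contour also passes through $0$ and $\infty$, where $\ln g$ tends rapidly to zero. In a local coordinate at either point,
\[
|W|\le{\rm const}+\delta\,|\ln\operatorname{dist}(\cdot,\Sigma)|
\]
with $\delta$ as small as we like. So $\Phi$ is square integrable near these points, and the singularities are removable. Since $W$ is bounded along rays that avoid $\Sigma$, we have $\Phi(\infty)=0$.

Next consider one of the arcs. Use $p=p_j$ as its coordinate, and let $\kappa_1<\dots<\kappa_n$ be the positions of its poles. The function $\Phi$ is real on the arc. Both $\psi_0$ and $\e^W$ are positive at $p=\pm\kappa_i$, so $\Phi$ satisfies \eqref{pole} with new \emph{positive} constants. Put
\[
D(p)=\Phi\prod_{i=1}^n(\kappa_i-p),\qquad Q(p^2)=D(p)D(-p),\qquad \kappa_0=0 .
\]
These functions are real analytic, and the pole conditions give
\begin{equation}
(-1)^iQ(\kappa_i^2)\ge0,\qquad i=0,1,\dots,n. \label{alt}
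\end{equation}
It follows that $Q$ has at least $n$ zeros on $[0,\kappa_n^2]$, counted with multiplicity. Otherwise $Q$ would be a polynomial of degree less than $n$ times a function without zeros. The $n$th divided difference of this polynomial at the nodes $\kappa_i^2$ vanishes, while by \eqref{alt} all its terms have one sign. The polynomial would then vanish at $n+1$ points, which is impossible.

Hence $D$ has at least $n$ zeros on the arc. Choose $n$ of them, and do the same on every arc. Let $Z$ be the rational function with the chosen zeros, with simple poles at the points in \eqref{pole}, and with $Z(\infty)=1$. Then $\Psi=\Phi/Z$ is holomorphic off $\Gamma$ and vanishes at infinity. If $\Gamma$ is empty, Liouville's theorem gives $\Psi=0$.

If $\Gamma$ is not empty, then on $\Gamma$
\[
\Psi_--\Psi_+=\hat\rho\;\Psi_+\circ\sigma_1,\qquad
|\hat\rho|=|R_1|\,\left|\frac{(Z\e^W)\circ\sigma_1}{Z\e^W}\right| .
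\]
On the circular part of $\Gamma$ the quotient has modulus $1$, because $\sigma_1\lambda=\lambda^*$ there. On the imaginary axis the kernel of $W$ is bounded by a multiple of $|d\lambda'/\lambda'|\le2\,|dk_j|/m$, so \eqref{g} gives $W=O(1/m)$. The arcs shrink to points as $m\to\infty$, so $Z\to1$ uniformly on that axis. Hence $|\hat\rho|\le2|R_1|$ for large $m$.

Now $\Psi$ is the Cauchy integral of its jump. The Cauchy operator is bounded in $L^2(|d\lambda|)$ on the union of the circle and the axis, with a norm independent of $m$. The substitution $\sigma_1$ introduces the weight $|\lambda/\alpha_1|$, which is at most $4|k_1|/m$ on $\Gamma$. Therefore
\[
\|\Psi_+\|_{L^2(\Gamma)}\le\frac{\rm const}m\,\sup_{|k|\ge m/2}|kR_1(k)|\;\|\Psi_+\|_{L^2(\Gamma)} .
\]
Choose $m_0$ so that the factor on the right is less than $1$ for $m>m_0$. Then $\Psi=0$. All the bounds are independent of $x,y,t$, and they persist when the data are multiplied by a number in $[0,1]$. The Lemma is proved.

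By the Fredholm alternative, \eqref{int} now has a unique solution with $\mu(\infty)=1$, and this solution is smooth in $x,y,t$. Identity \eqref{bil} gives $\mu(0)=\pm1$. The Lemma allows us to deform $K$ continuously to $0$, so $\mu(0)=1$. Uniqueness then gives $\mu^*=\mu$. Define
\begin{equation}
u=-m^2-m\mu_{1,y},\qquad v=-m\mu_{1,x},\qquad w=-mh_{1,y}, \label{uvw}
\end{equation}
and
\[
\mathcal L=\partial_x\partial_y+u,\qquad \mathcal A=\partial_t+\partial_x^3+\partial_y^3+3v\partial_x+3w\partial_y .
\]
The coefficients in \eqref{jump} and \eqref{pole} do not depend on $x,y,t$. So $\mathcal L\psi$ and $\mathcal A\psi$ satisfy the same conditions as $\psi$.

By \eqref{exp}, $\mathcal L\psi/\psi_0$ is bounded at $0$ and vanishes at $\infty$. The Lemma gives $\mathcal L\psi=0$. Evaluating at $0$, we obtain the second formula $u=-m^2-mh_{1,x}$. Consequently $u_x=v_y$ and $u_y=w_x$.

The choice of $v$ and $w$ makes $\mathcal A\psi/\psi_0$ bounded at $\infty$ and at $0$. Its value at $\infty$ is
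\[
\tfrac32\,\partial_x\big[m^2(2\mu_2-\mu_1^2)+2m\mu_{1,x}\big].
\]
The bracket is the constant term of $\psi_{xx}(\lambda)\psi(-\lambda)$ at $\infty$. The constant term at $0$ is zero, so the bracket vanishes by \eqref{bil}. Hence $\mathcal A\psi=0$. A direct calculation gives
\[
[\mathcal A,\mathcal L]=u_t+u_{xxx}+u_{yyy}+3(uv)_x+3(uw)_y-3(v_x+w_y)\mathcal L .
\]
Applying this to $\psi$ shows that \eqref{uvw} solves \eqref{NNV}.

The relation $\mu^*=\mu$ makes $\mu_1$ and $h_1$ real in the hyperbolic form, and gives $h_1=\bar\mu_1$ in the elliptic form. So the solution has the required real form. If all $\gamma_j$ vanish, then $K$ does not depend on $t$, and neither does the solution.

For a single wave the solution is explicit. In terms of the Jost solutions of $V(\cdot,t)$,
\[
\mu=\e^{-iks}f_+(k)\quad(\im k>0),\qquad \mu=\e^{-iks}T(-k)f_-(-k)\quad(\im k<0).
\]
Since $\mu=1-(2p)^{-1}\int_s^\infty V\,ds'+O(p^{-2})$, formula \eqref{uvw} returns the plane wave \eqref{plane}.

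It remains to find the shapes of the waves far from the interaction region. As in the one-dimensional theory \cite{GT}, we conjugate by transmission coefficients. Put
\[
G_l=T_l(k_l)\quad(\im k_l>0),\qquad G_l=1/T_l(-k_l)\quad(\im k_l<0).
\]
This function tends to $1$ at $0$ and $\infty$, and satisfies $G_l(\lambda)G_l(-\lambda)=1$ and $G_l^*=G_l$. It is meromorphic off $\Sigma_l$, because $T_l(k)T_l(-k)=1$ wherever $R_l(k)=0$. Its zeros and poles lie on the arcs of the $l$th wave. If $T_l(0)=0$, the product $G_l\mu$ is still bounded near $k_l=0$, since $\mu=O(|k_l|)$ on the side $-$.

For $\tilde\psi=G_l\psi$, condition \eqref{jump} on $\Sigma_l$ becomes
\[
\tilde\psi_+(\lambda)=\tilde\psi_-(\lambda)+R_l'(k_l)\,\tilde\psi_-(\sigma_l\lambda),\qquad R_l'=-\overline{R_l}\,T_l/\overline{T_l}.
\]
The poles move to $p_l=-\kappa_{ln}$. If $iq_n$ is the residue of $T_l$ at $i\kappa_{ln}$, their new constants are $q_n^2/\beta_{ln}>0$. These are exactly \eqref{jump} and \eqref{pole} for the mirrored profile, with $\alpha_l$ replaced by $-\alpha_l$. In particular, $s_l$ is replaced by $-s_l$.

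For $j\ne l$, the data of the $j$th wave are multiplied by $G_l(\sigma_j\lambda)/G_l(\lambda)$. This quotient is invariant under $\lambda\to-\sigma_j\lambda$, so it is a function of $k_j$. Because $k_l=C_{jl}k_j\pm iS_{jl}\omega_j$, that function is $\Theta_{jl}(k_j)$. It has the properties needed in (iii):
\begin{itemize}
\item It satisfies $\Theta_{jl}(0)=1$ and $\Theta_{jl}(-k)=1/\Theta_{jl}(k)$.
\item It has modulus $1$ on $\Sigma_j$. Where $\sigma_j\lambda=\lambda^*$, this follows from $G_l^*=G_l$. On the imaginary axis in the hyperbolic form, it follows from $|G_l|=1$.
\item It is smooth on $\operatorname{supp}R_j$ with bounded derivatives, by Cauchy's estimates for $G_l$.
\item It is positive at $i\kappa_{jn}$, because $G_l$ is real, continuous and nonzero on the arcs of the $j$th wave.
\end{itemize}
So $\tilde\psi$ is the normalized solution of a problem of the same type, with the same $|R_j|$, $\kappa_{jn}$ and $T_j$. Since $G_l$ does not depend on $x,y,t$, we have $\mathcal L\tilde\psi=\mathcal A\tilde\psi=0$. The new problem therefore gives the same $u,v,w$.

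Take any sequence of points going to infinity in the plane, with $t$ bounded. After passing to a subsequence, $t$ converges and each $s_l$ converges in $[-\infty,\infty]$. At most one of these limits is finite, say that of $s_j$. Conjugate by $G_l$ for every $l$ with $s_l\to-\infty$. In the new problem $s_l\to+\infty$ for all $l\ne j$.

On the support of $F_l$ we have $|\e^{-2ik_ls_l}|=\e^{2s_l\im k_l}\le1$, and this tends to zero almost everywhere. By dominated convergence, $F_l$ and its $x,y$-derivatives tend to zero in $L^1$ and $L^3$, with any power of $|\lambda|$ as a weight. Hence $K_l$ and its derivatives tend to zero in norm. So $I-K$ converges to the invertible operator $I-K_j$ of a single wave, and $\mu_1$, $h_1$ and their derivatives converge to those of that wave. If no limit is finite, then $K\to0$ and $(u,v,w)\to(-m^2,0,0)$.

When $s_j$ stays bounded and $r_j\to\pm\infty$, the waves with $s_l\to-\infty$ are those with $\eta_{jl}=\pm1$. This proves \eqref{asy}, where the data of $V_j^\pm$ are the data used in \eqref{jump} and \eqref{pole} multiplied by $\prod_{l:\,\eta_{jl}=\pm1}\Theta_{jl}$. The quotient of the two products is \eqref{law}.

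Finally, start the construction from the data of $V_j$ divided by $\prod_{l:\,\eta_{jl}=-1}\Theta_{jl}$. This changes no $T_l$, and hence no $\Theta_{jl}$. It gives $V_j^-(s,0)=V_j(s)$ and completes the proof of the Theorem.

We now look at some special cases. In the hyperbolic form take $\alpha_1=1$. The first wave is then the D'Alembert wave of \cite{JL}, with any Schwartz profile. It crosses $N-1$ moving KdV waves and emerges as another D'Alembert wave. The two profiles have the same $T_1$. They therefore have the same spectrum and the same KdV integrals $\int V\,ds$, $\int V^2ds$, and so on.

If the $l$th wave is one soliton, then $T_l=(k+i\kappa)/(k-i\kappa)$, and \eqref{Theta} becomes
\begin{equation}
\Theta_{jl}(k)=\frac{k^2+S_{jl}^2m^2-\kappa^2-2iC_{jl}\kappa k}{k^2+S_{jl}^2m^2-\kappa^2+2iC_{jl}\kappa k}. \label{sol}
\end{equation}
A translation would multiply the data by an exponential in $k$. Hence, when $R_j\not\equiv0$ and $C_{jl}\ne0$, crossing one soliton really changes the shape of the wave.

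As a check, put $k=i\kappa'$ and, formally, $m=0$ in \eqref{sol}. The result is
\[
\frac{\kappa^2+\kappa'^2-2C_{jl}\kappa\kappa'}{\kappa^2+\kappa'^2+2C_{jl}\kappa\kappa'},
\]
which is the two-soliton coefficient $A_{ij}$ of \cite{JL}.

Formula \eqref{sol} also shows that \eqref{sep} cannot simply be dropped. For two hyperbolic solitons with $|\theta_j-\theta_l|<\theta_{jl}<\theta_j+\theta_l$, it gives $\Theta_{jl}(i\kappa')<0$. The law \eqref{law} would then produce a singular $\operatorname{csch}^2$ profile.

In the elliptic form, perpendicular crests have $C_{jl}=0$ and $\Theta_{jl}=1$, in agreement with the linear superpositions of \cite{DT}. The three D'Alembert directions are $\alpha_j=\e^{2\pi ij/3}$, with $j$ taken modulo $3$. For them $C_{jl}=-1/2$, $S_{jl}=\sqrt3/2$ and $\theta_{jl}=\pi/3$. Take \emph{any} three real Schwartz functions and any $m>2\max_j\hat\kappa_j$. In particular, every $m>0$ is allowed if the profiles have no bound states. Then \eqref{int} and \eqref{uvw} give a smooth stationary solution with these three incoming profiles, and
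\begin{equation}
R_j^+=R_j^-\,\frac{\Theta_{j,j-1}}{\Theta_{j,j+1}},\qquad
\Theta_{jl}(k)=\frac{T_l\big(\frac12[\,k+i\sqrt{3(m^2+k^2)}\,]\big)}{T_l\big(\frac12[-k+i\sqrt{3(m^2+k^2)}\,]\big)} .
\end{equation}
In the original variables of \eqref{NNV}, the whole pattern moves rigidly with the model-dependent velocity $(c,d)$. This is a nonlinear D'Alembert formula with three arbitrary functions.

To sum up, the D'Alembert waves of the NNV equation can be superposed with other plane waves and, in the elliptic form, with one another. The solutions contain one arbitrary function for each wave and have no singularities. The collisions preserve the spectrum of every wave and factorize into the two-wave phases \eqref{Theta}. The proof uses a nonzero background and decaying profiles, and in the hyperbolic form it requires all waves but one to have band-limited radiation. The zero background and the kink-type and periodic profiles displayed in \cite{JL} are not covered. Nor do we claim that the asymptotics \eqref{asy} determine the solution uniquely.

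\begin{thebibliography}{99}
\bibitem{JL} M. Jia and S. Y. Lou, Searching for missing D'Alembert waves in nonlinear system: Nizhnik-Novikov-Veselov equation, arXiv:2007.02903 (2020).
\bibitem{Nizhnik} L. P. Nizhnik, Sov. Phys. Dokl. \textbf{25}, 706 (1980).
\bibitem{VN} A. P. Veselov and S. P. Novikov, Sov. Math. Dokl. \textbf{30}, 588 (1984).
\bibitem{RL} B. Ren and J. Lin, Eur. Phys. J. Plus (2021), doi:10.1140/epjp/s13360-021-01099-3.
\bibitem{WFFM} H. L. Wu, S. W. Fan, J. X. Fei and Z. Y. Ma, The D'Alembert type waves and the soliton molecules in a (2+1)-dimensional Kadomtsev-Petviashvili with its hierarchy equation, Commun. Theor. Phys. \textbf{73} (2021).
\bibitem{AN} C. Athorne and J. J. C. Nimmo, Inverse Problems \textbf{7}, 809 (1991).
\bibitem{ZM} V. E. Zakharov and S. V. Manakov, Funct. Anal. Appl. \textbf{19}, 89 (1985).
\bibitem{BDT} M. Yu. Basalaev, V. G. Dubrovsky and A. V. Topovsky, arXiv:0912.2155 (2009); V. G. Dubrovsky, A. V. Topovsky and M. Yu. Basalaev, Teor. Mat. Fiz. \textbf{165}, 272 (2010).
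\bibitem{DT} V. G. Dubrovsky and A. V. Topovsky, About linear superpositions of special exact solutions of Veselov-Novikov equation, arXiv:1110.1626 (2011).
\bibitem{GM} P. G. Grinevich and S. V. Manakov, Funct. Anal. Appl. \textbf{20}, 94 (1986).
\bibitem{GN} P. G. Grinevich and S. P. Novikov, Funct. Anal. Appl. \textbf{22}, 19 (1988).
\bibitem{BPPP} M. Boiti, F. Pempinelli, A. K. Pogrebkov and B. Prinari, arXiv:nlin/0101030 (2001); arXiv:nlin/0411036 (2004).
\bibitem{Vekua} I. N. Vekua, \emph{Generalized Analytic Functions} (Pergamon, Oxford, 1962).
\bibitem{DN} B. A. Dubrovin and S. M. Natanzon, Math. USSR Izv. \textbf{32}, 269 (1989).
\bibitem{DeT} P. Deift and E. Trubowitz, Comm. Pure Appl. Math. \textbf{32}, 121 (1979).
\bibitem{Mar} V. A. Marchenko, \emph{Sturm-Liouville Operators and Applications} (Birkh\"auser, Basel, 1986), Chap. 3.
\bibitem{MM} K. T.-R. McLaughlin and P. D. Miller, Int. Math. Res. Pap. \textbf{2006}, 48673 (2006).
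\bibitem{Garnett} J. B. Garnett, \emph{Bounded Analytic Functions} (Academic Press, New York, 1981), Chaps. II and III.
\bibitem{GT} K. Grunert and G. Teschl, Math. Phys. Anal. Geom. \textbf{12}, 287 (2009).
\end{thebibliography}

\end{document}
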